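# The dimension spectrum of diffusion rates in the wind-tree model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $\alpha\in[0,1]$ we determine the Hausdorff dimension of the set of directions in which a periodic wind-tree billiard has diffusion rate $\alpha$. The result holds whenever the unfolding is a Veech surface, in particular for all rational Ehrenfest and Delecroix–Zorich tables. The dimension is given by Legendre transforms of a pressure function. It increases from the critical exponent of a Fuchsian group at $\alpha=0$ to the value $1$ at the generic rate, and then decreases to exactly $1/2$ at $\alpha=1$. We also show that the horizontal and vertical rates can be prescribed independently. These results answer two questions of Crovisier, Hubert, Lanneau and Pardo.

## 1. Introduction and statement of results

In this paper we measure the sets of directions in which a wind-tree billiard diffuses at a prescribed, non-generic rate.

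Let $O\subset(-\frac12,\frac12)^2$ be a simple polygon with horizontal and vertical sides which is symmetric in both coordinate axes. The wind-tree table $\Omega$ is the plane with the interiors of the $\mathbb Z^2$-translates of $O$ removed. For a rectangle this is the periodic Ehrenfest model, and the general shapes are due to Delecroix and Zorich [DZ]. Let $\phi^\theta_T(x)$ be the position at time $T$ of the billiard particle which starts at $x$ with velocity $\theta\in S^1$. Its *diffusion rate* is
$$\delta(\theta,x):=\limsup_{T\to\infty}\frac{\log^+\|\phi_T^\theta(x)-x\|}{\log T}.$$
Using only the first or the second coordinate of the displacement gives the horizontal and vertical rates $\delta_1$ and $\delta_2$, so that $\delta=\max\{\delta_1,\delta_2\}$. We consider the level sets
$$\mathcal L(\alpha):=\{\theta:\ \delta(\theta,x)=\alpha\text{ for almost every }x\}$$
and the analogous sets $\mathcal L_j(\alpha)$ for $\delta_j$.

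The billiard in $\Omega/\mathbb Z^2$ unfolds to a compact translation surface $X$. We call $\Omega$ a *Veech table* if the derivatives of the affine automorphisms of $X$ form a lattice in $\mathrm{SL}_2(\mathbb R)$. This holds for all obstacles with rational side lengths, and also for a family of rectangles with quadratic side lengths (see [DHL]).

For rectangles, Delecroix, Hubert and Lelièvre [DHL] proved that $\mathcal L(2/3)$ has full Lebesgue measure. Answering a question of Zorich, Crovisier, Hubert, Lanneau and Pardo [CHLP] showed that for rectangular Veech tables $\mathcal L(\alpha)$ is non-empty for every $\alpha\in[0,1]$. For rational Delecroix–Zorich tables they obtained this for $\alpha<1$, and they left the case $\alpha=1$ open. To our knowledge, the Hausdorff dimension of $\mathcal L(\alpha)$ has not been determined for any table and any non-generic $\alpha$. We determine it for all Veech tables and all $\alpha$.

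The surface $X$ is a branched cover of two tori $Y_1$ and $Y_2$, which record the horizontal and the vertical displacement. A subgroup $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ of finite index in the Veech group acts on their cohomology by representations $\rho_1,\rho_2:\Gamma\to\mathrm{SL}_2(\mathbb Z)$ (see Section 2). For $q=(q_1,q_2)\in\mathbb R^2$ we define the *wind-tree pressure*
$$P(q):=\inf\Big\{s\in\mathbb R:\ \sum_{\gamma\in\Gamma}\|\rho_1(\gamma)\|^{2q_1}\|\rho_2(\gamma)\|^{2q_2}\|\gamma\|^{-2s}<\infty\Big\}.$$
For real $q$ we put $P_1(q):=P(q,0)$ and $P_2(q):=P(0,q)$. We shall see that $\lambda_j:=P_j'(0)$ exists and lies in $(0,1)$. With $\lambda:=\max\{\lambda_1,\lambda_2\}$, let
$$\tau_j(\alpha):=\inf_{q\in\mathbb R}\big(P_j(q)-q\alpha\big),\qquad
\tau(\alpha):=\begin{cases}\displaystyle\inf_{q_1,q_2\le0}\big(P(q_1,q_2)-(q_1+q_2)\alpha\big)&\text{for }0\le\alpha\le\lambda,\\[2mm] \max\{\tau_1(\alpha),\tau_2(\alpha)\}&\text{for }\lambda<\alpha\le1.\end{cases}$$
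Finally, let $N_j:=\ker\rho_j$ and $N:=N_1\cap N_2$. The critical exponent $\mathfrak c(H)$ of a subgroup $H\subset\Gamma$ is the abscissa of convergence of $\sum_{\gamma\in H}\|\gamma\|^{-2s}$.

**Theorem 1.1.** *Let $\Omega$ be a Veech table.*

1. *For every $\alpha\in[0,1]$ we have $\dim_H\mathcal L(\alpha)=\tau(\alpha)$. This remains true if the rate $\alpha$ is required for every $x$ with an infinite forward orbit.*
2. *The function $\tau$ is continuous, strictly increasing and concave on $[0,\lambda]$, and strictly decreasing on $[\lambda,1]$. Moreover,*
$$\tau(0)=\mathfrak c(N)\in(\tfrac12,1),\qquad\tau(\lambda)=1,\qquad\tau(1)=\tfrac12 .$$
3. *The set $\mathcal L(\lambda)$ has full measure. In particular, $\lambda=2/3$ for rectangles.*

Thus the rate $1$ does occur in every rational Delecroix–Zorich table, on a set of directions of dimension exactly $1/2$. For the two coordinates separately we have the following.

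**Theorem 1.2.** *Let $\Omega$ be a Veech table and $j\in\{1,2\}$. Then $\dim_H\mathcal L_j(\alpha)=\tau_j(\alpha)$ for every $\alpha\in[0,1]$. The function $\tau_j$ is continuous and concave, and it attains its maximum $1$ only at $\lambda_j$. We have $\tau_j(0)=\mathfrak c(N_j)$ and $\tau_j(1)=1/2$. On an open interval containing $[\lambda_j,1)$ the function $\tau_j$ is real-analytic with $\tau_j''<0$, and $\lim_{\alpha\nearrow1}\tau_j'(\alpha)=-\infty$.*

In [CHLP] it is also shown that the pairs $(\delta_1,\delta_2)$ cover the open square $(0,1)^2$ for rectangles whose side lengths are quotients of odd integers. These pairs are obtained as pairs of Lyapunov exponents of ergodic measures, and the authors ask how much the two sets of pairs can differ. For the square of side $1/2$ they note that all pairs of exponents lie on the diagonal. Our third result shows that the diffusion rates obey no such restriction.

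**Theorem 1.3.** *For every Veech table and every $(\alpha_1,\alpha_2)\in[0,1]^2$, the set $\mathcal L_1(\alpha_1)\cap\mathcal L_2(\alpha_2)$ is non-empty.*

Section 2 describes the representations $\rho_j$ and introduces approximants, which take the place of continued fraction convergents. In Section 3 we express the diffusion rates of every minimal direction in terms of its approximants. Section 4 contains the analysis of the pressure. Theorems 1.1 and 1.2 are proved in Section 5, where we treat in turn the lower bound, the upper bound and the boundary points. Theorem 1.3 is proved in Section 6.

We write $A\ll B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$. Norms of matrices are Euclidean operator norms.

*Remark 1.1.* The link between deviations of translation flows and growth in cohomology goes back to Zorich [Zo] and Forni [Fo], and was applied to the wind-tree model in [DHL]. These results concern directions which are generic for an invariant measure, whereas an upper bound for the dimension has to control all directions. Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik [A+] showed on every translation surface that the directions in which a Kontsevich–Zorich exponent exceeds its generic value by a fixed amount have dimension less than one. Pardo [Pa] proved that directions of rate zero are dense for Veech tables.

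*Remark 1.2.* Entropy spectra of matrix products over shifts on finite alphabets are studied in [Fe] and [DGR], among other papers. Here the base has cusps. Moreover, the diffusion rate is governed by the growth of a single vector, which after a long cusp excursion can be exponentially smaller than the norm of the product. Lemma 3.2 and Proposition 4.4 deal with this difference. We make no claim about non-Veech tables, nor about analyticity on the whole increasing branch.

## 2. The geometry of the unfolding and its affine group

### 2.1. The unfolding

The surface $X$ consists of four copies of $\Omega/\mathbb Z^2$, indexed by $\varepsilon\in\{\pm1\}^2$ and carrying the charts $(\varepsilon_1x_1,\varepsilon_2x_2)$. Crossing a vertical side of the obstacle changes the sign of $\varepsilon_1$, and crossing a horizontal side changes that of $\varepsilon_2$. The billiard flow becomes the straight-line flow on $X$ in direction $\theta$. The $j$-th coordinate of the displacement is the integral of the bounded closed form $dx_j$ along the orbit. We denote the class of this form by $f_j\in H^1(X;\mathbb Z)$.

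Let $r_j$ be the involution which changes the signs of $x_j$ and $\varepsilon_j$, and let $\iota$ change the sign of $\varepsilon$. These maps belong to the finite normal subgroup of affine automorphisms with derivative $\pm1$. We fix a free subgroup $\Gamma$ of finite index in the orientation-preserving affine group which commutes with them. Taking derivatives identifies $\Gamma$ with a torsion-free lattice in $\mathrm{SL}_2(\mathbb R)$.

By Veech's theorem [Ve], this lattice has cusps, and each direction is of one of two types. A *minimal* direction contains no saddle connection, and its flow is minimal and uniquely ergodic. The countably many *periodic* directions are those fixed by parabolic elements. In a periodic direction $X$ is a finite union of cylinders, and $\Gamma$ contains a *multi-twist* $p$, that is, a product of non-trivial powers of equal sign of the Dehn twists in their core curves $c$.

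For $f\in H^1(X;\mathbb R)$ we have $(p^*f-f)(z)=\pm\sum_c n_c\,(c\cdot z)f(c)$ with $n_c>0$. Taking $z$ Poincaré dual to $f$ shows that $p^*f=f$ only if all $f(c)$ vanish. Hence
$$(p^k)^*f=f+k(p^*f-f)\qquad\text{and}\qquad\|p^*f-f\|\asymp\max_c|f(c)|.\tag{2.1}$$
The table has a horizontal and a vertical corridor, so these two directions are periodic. Let $p_1$ and $p_2$ be corresponding multi-twists. By (2.1),
$$p_1^*f_1\ne f_1,\qquad p_1^*f_2=f_2,\qquad p_2^*f_1=f_1,\qquad p_2^*f_2\neq f_2.\tag{2.2}$$

### 2.2. The two period maps

The quotient $Y_1:=X/\langle\iota,r_2\rangle$ is the double of the annulus $\{0\le x_2\le\frac12\}\subset\Omega/\mathbb Z^2$, and hence it is a torus. So is $Y_2:=X/\langle\iota,r_1\rangle$. The class $f_j$ is a non-zero element of $H^1(Y_j;\mathbb Z)\cong\mathbb Z^2$. We let $\rho_j(\gamma)$ be the action of $(\gamma^{-1})^*$ on this lattice, so that
$$\gamma^*f_j=\rho_j(\gamma)^{-1}f_j .$$
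The upper half-plane $\mathbb H$, with curvature $-1$ and base point $o=\sqrt{-1}$, parametrizes the affine deformations of $X$. The modulus of the deformed torus $Y_j$ defines a holomorphic map $\varphi_j:\mathbb H\to\mathbb H$. For a suitably oriented basis of $\mathbb Z^2$ it satisfies $\varphi_j\circ\gamma=\rho_j(\gamma)\circ\varphi_j$.

Let $V_j:=\|d\varphi_j\|^2$, measured in the hyperbolic metrics. From now on $\lambda_j$ denotes the mean of $V_j$ over $\Gamma\backslash\mathbb H$. Lemma 4.2 will show that this agrees with the definition in Section 1.

**Lemma 2.1.** *The group $\rho_j(\Gamma)$ has finite index in $\mathrm{SL}_2(\mathbb Z)$. We have $V_j<1$ everywhere, $0<\lambda_j<1$ and $\|\rho_j(\gamma)\|\ll\|\gamma\|$. Moreover, $\mathfrak c(N_j)\geq\mathfrak c(N)>1/2$.*

*Proof.* By (2.2), $\rho_j(p_j)$ is parabolic, so $\varphi_j$ is not constant. Since $\Gamma\backslash\mathbb H$ has finite area, the induced map to $\rho_j(\Gamma)\backslash\mathbb H$ extends over the cusps to a branched covering of finite degree. This gives the first assertion and $\lambda_j>0$.

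Suppose that $\varphi_j$ is an isometry. Then the affine deformations induce extremal quasiconformal maps of the torus $Y_j$, and such maps have constant Beltrami coefficient. This is impossible, since the quadratic differential induced on $Y_j$ has zeros at the convex corners of $O$. The Schwarz–Pick lemma now gives $V_j<1$. The norm estimate follows from $d(o,go)=2\log\|g\|$.

If $\rho_j$ were injective, the two quotient surfaces would have the same Euler characteristic and hence the same area. Then $\lambda_j$ would be the degree of the covering, contrary to $\lambda_j<1$. Two non-trivial normal subgroups of a non-abelian free group do not commute, so $N\supset[N_1,N_2]$ is non-trivial (compare [HW] and [Pa]). Finally, a non-trivial normal subgroup of a non-elementary Fuchsian group of divergence type has critical exponent strictly greater than half that of the group ([Ro], [Ja]). This applies to the lattice $\Gamma$, for which $\mathfrak c(\Gamma)=1$. ∎

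### 2.3. Approximants

We represent points of the projective line $\mathbb P=\partial\mathbb H$ by unit vectors and use the metric $|x\wedge y|$. For $g\in\mathrm{SL}_2(\mathbb R)$ put $\ell(g):=\log\|g\|$, and choose a unit vector $g^+$ with $\|g^{-1}g^+\|=\|g\|^{-1}$. For unit vectors $x$,
$$\max\{\|g\|\,|x\wedge g^+|,\ \|g\|^{-1}\}\le\|g^{-1}x\|\le\|g\|\,|x\wedge g^+|+\|g\|^{-1}.\tag{2.3}$$
For $R\ge1$, we call $\gamma\in\Gamma$ an *$R$-approximant* of $\theta$ if
$$\|\gamma^{-1}\theta\|\le R\,\|\gamma\|^{-1}.$$
By (2.3), this implies $|\theta\wedge\gamma^+|\le R\|\gamma\|^{-2}$, and the converse holds with $R+1$ in place of $R$. Implied constants may depend on $R$.

Let $a_t^\theta$ be the matrix with eigenvalue $e^t$ on $\theta$ and $e^{-t}$ on $\theta^\perp$. Then $t\mapsto a_t^\theta o$ is the geodesic ray towards $\theta$, traversed with speed $2$. An $R$-approximant satisfies $\|\gamma^{-1}a^\theta_{\ell(\gamma)}\|\le R+1$, so $\gamma o$ lies within bounded distance of this ray. For two approximants of the same direction it follows that
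$$\|\gamma^{-1}\gamma'\|\asymp e^{|\ell(\gamma)-\ell(\gamma')|}.\tag{2.4}$$
In particular, a direction has only $O(1)$ approximants with $\ell(\gamma)$ in a given unit interval.

**Lemma 2.2.** *There is $R_0$ such that the following holds for each $R\ge R_0$. A direction has infinitely many $R$-approximants if and only if it is minimal. If $\gamma,\gamma'$ are $R$-approximants of a direction, and none of its $R$-approximants has norm strictly between $\|\gamma\|$ and $\|\gamma'\|$, then*
$$\gamma'=\gamma\,p^ku,$$
*where $k\in\mathbb Z$, and the multi-twist $p$ and the element $u$ belong to finite sets depending only on $R$.*

*Proof.* Fix an invariant family of disjoint open horoballs at the cusps. Its complement is cocompact. Hence, for $R_0$ large, whenever $a_t^\theta o$ lies in this complement there is an $R_0$-approximant with $\ell(\gamma)=t+O(1)$. A ray in a minimal direction leaves every horoball which it enters. A ray in a periodic direction moves arbitrarily far away from $\Gamma o$ and does not return. This proves the first assertion.

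For the second, a bounded gap $|\ell(\gamma)-\ell(\gamma')|$ is covered by (2.4), with $k=0$. Otherwise the ray stays in a single horoball between these two times, apart from bounded pieces at the ends. The image of this horoball under $\gamma^{-1}$ is close to $o$, so it is one of finitely many, and it is also close to $\gamma^{-1}\gamma'o$. The points of $\Gamma o$ within bounded distance of a horoball form finitely many orbits of a multi-twist preserving it. ∎

**Lemma 2.3.** *Let $\gamma_0=1$ and $\gamma_n=\gamma_{n-1}w_n$ be elements of $\Gamma$ such that $\|\gamma_n\|\ge\max\{2,c\|w_n\|\}\,\|\gamma_{n-1}\|$ for some $c>0$. Then $\gamma_n^+$ converges to a minimal direction, of which all $\gamma_n$ are $R$-approximants for some $R=R(c)$.*

*Proof.* We have $\|\gamma_{n-1}^{-1}\gamma_n^+\|\le\|w_n\|/\|\gamma_n\|$. Hence $|\gamma_n^+\wedge\gamma_{n-1}^+|\le c^{-1}\|\gamma_{n-1}\|^{-2}$ by (2.3). Sum the resulting geometric series and apply Lemma 2.2. ∎

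## 3. Diffusion rates versus growth in cohomology

The following formula requires no assumption on the cusp excursions of the direction.

**Proposition 3.1.** *Let $\theta$ be minimal, let $R\ge R_0$, and put*
$$\delta_j(\theta):=\limsup\frac{\log\|\gamma^*f_j\|}{\log\|\gamma\|},$$
*where $\gamma$ runs through the $R$-approximants of $\theta$. Then $\delta_j(\theta,x)\le\delta_j(\theta)$ for every $x$ with an infinite forward orbit, and equality holds for almost every $x$. Equality holds for every such $x$ if the upper limit is attained along a sequence for which the direction of $\gamma^{-1}\theta$ converges to a minimal direction.*

*Proof.* Write $f=f_j$. Let $D(T)$ be the supremum of $|\int_\sigma dx_j|$ over the segments $\sigma$ of direction $\theta$ and length at most $T$. The function $D$ is non-decreasing and subadditive.

For an approximant $\gamma$, the vectors $\|\gamma\|\gamma^{-1}\theta$ and $\|\gamma\|^{-1}\gamma^{-1}\theta^\perp$ are bounded and have determinant one. Call a path a *staircase* if it consists of $O(1)$ segments of length $O(1)$, each parallel to the first or to the second of these vectors. By compactness, any two points of $X$ are joined by a staircase. Likewise, a fixed basis of $H_1(X;\mathbb Z)$ is represented by staircases which avoid a fixed neighbourhood of the cone points.

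The map $\gamma$ sends segments of the first kind to segments of direction $\pm\theta$ and length $O(\|\gamma\|)$. It sends those of the second kind to segments of length $O(1)$. Thus each staircase $\varsigma$ satisfies
$$\Big|\int_{\gamma\varsigma}dx_j\Big|\le C_1\big(D(\|\gamma\|)+1\big).\tag{3.1}$$

*The upper estimate.* We may assume that $\delta_j(\theta)<1$. Fix $\beta\in(\delta_j(\theta),1)$, so that $\|\gamma^*f\|\ll\|\gamma\|^\beta$ for all approximants. Let $T\ge M\ge1$, where $M$ will be chosen later and does not enter the implied constants. Take consecutive approximants $\gamma$ and $\gamma'=\gamma p^ku$ with $\|\gamma\|\le T/M<\|\gamma'\|$.

Let $\sigma$ be a segment of direction $\theta$ and length at most $T$. Close up $\gamma^{-1}\sigma$ by a staircase, and let $z$ be the homology class of the resulting loop. We claim that
$$|(\gamma^*f)(z)|\ll MT^\beta.\tag{3.2}$$
The segment $\gamma^{-1}\sigma$ has length $O(T/\|\gamma\|)$. If $k=0$, this length is $O(M)$, and (3.2) follows.

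If $k\neq0$, then $|k|\asymp\|\gamma'\|/\|\gamma\|$ by (2.4). For a unit vector $v$ fixed by $p$ we have
$$|\gamma^{-1}\theta\wedge v|=|p^{-k}\gamma^{-1}\theta\wedge v|\ll\|\gamma'^{-1}\theta\|\ll M/T .$$
So $\gamma^{-1}\sigma$ makes $O(M)$ passages through the cylinders of $p$. Each passage is homotopic, with fixed endpoints, to a multiple of the core curve followed by a path of bounded length. Hence $z=\sum_cm_cc+z'$ with $|m_c|\ll T/\|\gamma\|$ and $\|z'\|\ll M$. By (2.1),
$$|k|\max_c|(\gamma^*f)(c)|\ll\|\gamma^*f\|+\|\gamma'^*f\|\ll\|\gamma'\|^\beta .$$
Therefore $|(\gamma^*f)(z)|\ll T\|\gamma'\|^{\beta-1}+M\|\gamma\|^\beta\ll MT^\beta$, as claimed.

From (3.1) and (3.2) we get $D(T)\le CMT^\beta+C_1D(T/M)$. Choosing $M$ with $C_1M^{-\beta}\le1/2$ and iterating gives $D(T)=O(T^\beta)$.

*The lower estimate.* Evaluate $\gamma^*f$ on the basis of staircases. One of them contains a segment $\sigma$ of the first kind with
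$$\Big|\int_{\gamma\sigma}dx_j\Big|\ge c\|\gamma^*f\|-C .$$
Translating $\sigma$ by a short vector of the second kind changes this integral by $O(1)$. Since $\sigma$ stays away from the cone points, there is a disc $B_\gamma$ of fixed radius, situated just behind $\sigma$, from each point of which the orbit in direction $\gamma^{-1}\theta$ traverses such a translate within bounded time. At one of the two ends of the image of this translate, the displacement is at least half the integral. Thus each point of $\gamma B_\gamma$ reaches a displacement of at least $c'\|\gamma^*f\|-C'$ within time $O(\|\gamma\|)$.

Take a sequence of approximants attaining the upper limit. The sets $\gamma B_\gamma$ all have the same positive area, so a set of positive measure consists of points lying in infinitely many of them. These points satisfy $\delta_j(\theta,x)\ge\delta_j(\theta)$. By ergodicity, so does almost every point.

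Suppose finally that along this sequence the direction of $\gamma^{-1}\theta$ tends to a minimal direction $\theta_0$. In directions close to $\theta_0$, every infinite orbit enters every disc of the given radius within bounded time. Otherwise a limit of orbit segments would be an infinite path in direction $\theta_0$ which misses a disc. Such a path meets at most one cone point, so this contradicts minimality. Hence every infinite orbit in direction $\theta$ enters $\gamma B_\gamma$ within time $O(\|\gamma\|)$, and the preceding argument applies to it. ∎

The pressure is defined by matrix norms, whereas Proposition 3.1 involves vectors. The next lemma shows that the two grow alike after the last time at which the vector is small.

**Lemma 3.2.** *There is $B>0$ such that for each $\gamma\in\Gamma$ and $j\in\{1,2\}$, the direction $\gamma^+$ has an $R_0$-approximant $\gamma'$ with $\|\gamma'\|\le\|\gamma\|$ and*
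$$\|\gamma'^*f_j\|\le B,\qquad\|\rho_j(\gamma'^{-1}\gamma)\|\ll(1+\ell(\gamma))\,\|\gamma^*f_j\| .$$

*Proof.* List the approximants of $\gamma^+$ of norm at most $\|\gamma\|$, in order of non-decreasing norm, as $1=\gamma_0,\dots,\gamma_n=\gamma$. Then $n\ll1+\ell(\gamma)$. By Lemma 2.2, the vectors $v_m:=\gamma_m^*f_j$ evolve by steps
$$v_{m+1}=\rho_j(u)^{-1}\rho_j(p)^{-k}v_m .$$
Call a step *special* if $\rho_j(p)$ is not the identity but fixes $v_m$. The coordinates of $v_m$ have the same greatest common divisor as those of $f_j$. Hence in a special step there are only finitely many possibilities for $v_m$, and so also for $v_{m+1}$. Let $B$ bound the norms of these vectors and of $f_j$. Let $m$ be the last index with $\|v_m\|\le B$, and put $\gamma':=\gamma_m$. None of the remaining steps is special.

Write $A:=\rho_j(\gamma'^{-1}\gamma)^{-1}$ as the product of the factors $\rho_j(u)^{-1}$ and $\rho_j(p)^{\pm1}$ of these steps, omitting identity factors. Apply the factors to $v_m$ one at a time. During a power of $\rho_j(p)$ the vector runs through distinct non-zero integer points of a line. Hence the sum of $\|v\|^{-2}$ over all vectors $v$ encountered is $O(n+1)$.

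For a pair with $v\wedge w=1$ put $b(v,w):=\langle v,w\rangle/\|v\|^2$. Then $w=b(v,w)v+v^\perp/\|v\|^2$, where $v^\perp$ is $v$ rotated by a right angle. For $g\in\mathrm{SL}_2(\mathbb R)$ this gives
$$|b(gv,gw)-b(v,w)|=\frac{|\langle gv,gv^\perp\rangle|}{\|gv\|^2\|v\|^2}\le\frac{\|g\|^2}{\|v\|^2}.$$
Starting from $w:=v_m^\perp/\|v_m\|^2$, we obtain $|b(v_n,Aw)|\ll n+1$, and so $\|Aw\|\ll(n+1)\|v_n\|$. Since $(v_m,w)$ is a bounded basis of determinant one and $Av_m=v_n$, the lemma follows. ∎

## 4. Analytic properties of $P$ and its Legendre transform

### 4.1. The Legendre transform as a growth rate

For $\alpha\in\mathbb R^2$ let
$$\Psi(\alpha):=\inf_{q\in\mathbb R^2}\big(P(q)-q\cdot\alpha\big).$$
With $\vec\ell(\gamma):=(\ell(\rho_1\gamma),\ell(\rho_2\gamma))$, we also consider the following version of Quint's growth indicator [Qu]:
$$\psi(\alpha):=\lim_{\epsilon\to0}\limsup_{t\to\infty}\frac1{2t}\log\#\big\{\gamma:\ t\le\ell(\gamma)<t+1,\ \|\vec\ell(\gamma)-t\alpha\|<\epsilon t\big\}.$$

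**Lemma 4.1.** *The function $\Psi$ is concave and upper semicontinuous, it is finite exactly on a compact convex set $\mathcal A\subset[0,1]^2$, and $P(q)=\max_{\alpha\in\mathcal A}(\Psi(\alpha)+q\cdot\alpha)$. Each $\alpha\in\mathcal A$ is a finite convex combination $\sum c_i\alpha^i$ such that $\Psi(\alpha)=\sum c_i\psi(\alpha^i)$.*

*Proof.* The function $\psi$ is upper semicontinuous with values in $[0,1]\cup\{-\infty\}$. By Lemma 2.1 it equals $-\infty$ outside $[0,1]^2$. Covering this square by finitely many small balls and splitting the defining series accordingly gives $P(q)=\max_\alpha(\psi(\alpha)+q\cdot\alpha)$. The set $\{(\alpha,y):0\le y\le\psi(\alpha)\}$ is compact, and hence so is its convex hull. By Legendre duality, the upper boundary of the hull is the graph of $\Psi$. ∎

### 4.2. The pressure near the origin

The proof of the next lemma uses the Laplacian of the logarithm of the Hodge norm, as in [Fo].

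**Lemma 4.2.** *For small real $q$ there is $s_q=1+\lambda_jq+O(q^2)$ such that, uniformly in unit vectors $y$,*
$$\sum_{\ell(\gamma)\le t}\|\rho_j(\gamma)y\|^{2q}\ll e^{2s_qt}.$$
*Consequently $P_j'(0)=\lambda_j$, and $\Psi$ attains its maximum $1$ only at $(\lambda_1,\lambda_2)$.*

*Proof.* The signed measure $(\lambda_j-V_j)\,d\mathrm{area}$ on the compactification of $\Gamma\backslash\mathbb H$ is finite and has total mass zero. Its logarithmic potential $h$ satisfies $\Delta h=\lambda_j-V_j$. In a local coordinate $\zeta$ at a cusp, the measure has density $O(|\zeta|^{-2}\log^{-2}|\zeta|)$. Integrating $|\zeta-\zeta'|^{-1}$ against it, separately over $|\zeta'|\le2|\zeta|$ and over the complement, gives
$$|\partial h/\partial\zeta|\ll|\zeta|^{-1}\big|\log|\zeta|\big|^{-1}.$$
This says that the hyperbolic gradient of $h$ is bounded.

The Busemann function $b_y(go):=2\log\|g^{-1}y\|$ has Laplacian $1$ and gradient of norm $1$. Since $\varphi_j$ is holomorphic, the function $H:=b_y\circ\varphi_j+h$ on $\mathbb H$ satisfies
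$$\Delta H=\lambda_j,\qquad\|\nabla H\|\le C,\qquad H(\gamma o)=2\log\|\rho_j(\gamma)^{-1}y\|+O(1).$$
Thus $U:=e^{qH}$ satisfies $\Delta U\le s_q(s_q-1)U$, where $s_q$ is the solution near $1$ of $s(s-1)=\lambda_jq+C^2q^2$.

Let $m(r)$ be the mean of $U$ on the circle of radius $r$ about $o$. Let $\Phi$ be the positive radial eigenfunction with eigenvalue $s_q(s_q-1)$. The function $\sinh r\,(m'\Phi-m\Phi')$ vanishes at $0$ and is non-increasing. Hence $m(r)\ll\Phi(r)\ll e^{(s_q-1)r}$, and the integral of $U$ over the ball of radius $2t+1$ is $O(e^{2s_qt})$. As $\log U$ is Lipschitz, the same bound holds for $\sum_{\ell(\gamma)\le t}U(\gamma o)$. Replacing $\gamma$ by $\gamma^{-1}$ gives the estimate.

Applying it to two basis vectors yields $P_j(q)\le s_q$. Since $P_j$ is convex and $P_j(0)=1$, we get $P_j'(0)=\lambda_j$. Finally, $\max\Psi=P(0)=1$. If $\Psi(\alpha)=1$, then $P_j(q)\ge1+q\alpha_j$ for all $q$, and so $\alpha_j=\lambda_j$. ∎

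### 4.3. Negative parameters

For a unitary representation $\pi$ of $\Gamma$ put $\pi[t]:=\sum_{\ell(\gamma)\le t}\pi(\gamma)$. We estimate the norm of this self-adjoint operator through its moments, as in [CHH].

**Lemma 4.3.** *Let $s>1/2$, and let $K\ge0$ be a function on $\Gamma$ with $\sum_\gamma K(\gamma)\|\gamma\|^{-2s}<\infty$. Suppose that the vectors $\xi$ with $|\langle\pi(\gamma)\xi,\xi\rangle|\ll_\xi K(\gamma)$ span a dense subspace. Then $\|\pi[t]\|\ll e^{2st}$.*

*Proof.* An arc of length $e^{-2n}$ contains $g^+$ for only $O(1)$ elements $g\in\Gamma$ with $n\le\ell(g)<n+1$, because these are approximants of its midpoint. By (2.3), for any unit vector $x$ the sum of $\|g^{-1}x\|^{-2s}$ over all $g$ with $n\le\ell(g)<n+1$ is therefore
$$\ll\sum_{k\ge1}(ke^{-n})^{-2s}\ll e^{2sn}.$$
For each $\gamma$ there is a unit vector $x$ with $\|\gamma g\|\ge\|\gamma\|\|g^{-1}x\|$ for all $g$. Hence
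$$\sum_{\ell(g)\le t}\|\gamma g\|^{-2s}\le Ce^{2st}\|\gamma\|^{-2s}.$$
By induction, $\gamma$ can be written in at most $(Ce^{2st})^n\|\gamma\|^{-2s}$ ways as a product of $n$ elements with $\ell\le t$. For $\xi$ as in the statement we obtain $\langle\pi[t]^{2n}\xi,\xi\rangle\ll_\xi(Ce^{2st})^{2n}$. So the spectral measure of each such $\xi$ is supported in $[-Ce^{2st},Ce^{2st}]$, and the lemma follows. ∎

**Proposition 4.4.**

1. *For $\alpha\in\mathcal A$ we have $\Psi(\alpha)\le\mathfrak c(N)+(\alpha_1+\alpha_2)/2$ and $\Psi(\alpha)\le\mathfrak c(N_j)+\alpha_j/2$.*
2. *If $q_1,q_2\le0$ and $s>P(q)$, then*
$$\sum_{\gamma\in\Gamma}\|\gamma^*f_1\|^{2q_1}\|\gamma^*f_2\|^{2q_2}\|\gamma\|^{-2s}<\infty .\tag{4.1}$$

*Proof.* (1) Apply Lemma 4.3 to $\ell^2(\Gamma/N)$, with $K=\mathbf 1_N$ and $s>\mathfrak c(N)$. By the Cauchy–Schwarz inequality, the number of $\gamma$ with $\ell(\gamma)\le t$ in a given set $S$ of cosets is $O(e^{2st}(\#S)^{1/2})$. There are $O(r^2)$ matrices of norm at most $r$ in $\mathrm{SL}_2(\mathbb Z)$. This gives the first bound for $\psi$, and Lemma 4.1 transfers it to $\Psi$. The argument for $N_j$ is the same.

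(2) The hyperbolic distance is a kernel conditionally of negative type [FH]. By Schoenberg's theorem,
$$K_j(\gamma):=\|\rho_j(\gamma)\|^{2q_j}=e^{q_jd(o,\rho_j(\gamma)o)}$$
is therefore positive definite. Write $K_j(\gamma)=\langle\pi_j(\gamma)\xi_j,\xi_j\rangle$, where $\pi_j$ is a unitary representation with cyclic vector $\xi_j$. Let $\sigma_j$ and $\kappa_j$ be the permutation representations of $\Gamma$, through $\rho_j$, on $\ell^2(\mathbb Z^2\setminus\{0\})$ and on $\ell^2(\mathrm{SL}_2(\mathbb Z))$ respectively.

The diagonal coefficients of the vectors $\pi_j(g)\xi_j$ and of the basis vectors of $\kappa_j$ are $O(K_j)$. Also $s>P(q)\ge\mathfrak c(N)>1/2$. So Lemma 4.3, with $K=K_1K_2$, applies to the tensor product of either of $\pi_1,\kappa_1$ with either of $\pi_2,\kappa_2$.

Stabilizers of non-zero vectors in $\mathrm{SL}_2(\mathbb Z)$ are cyclic, hence amenable, and so $\sigma_j$ is weakly contained in $\kappa_j$. Weak containment is preserved by tensor products and does not increase norms of elements of the group algebra ([BHV], Appendices F and G). The bound $O(e^{2st})$ thus remains valid if $\kappa_j$ is replaced by $\sigma_j$.

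Now apply Lemma 3.2 to $\gamma$ for $j=1$ and $j=2$. By symmetry we may restrict to those $\gamma$ for which the first approximant has the smaller norm. Write the two approximants as $g_1$ and $g_1g_2$, and write $\gamma=g_1g_2g_3$. By (2.4), $\ell(g_1)+\ell(g_2)+\ell(g_3)\le\ell(\gamma)+O(1)$. Let $\chi$ be the indicator function of the non-zero integer vectors of norm at most $B$. Since $q_j\le0$, the weight $\prod_j\|\gamma^*f_j\|^{2q_j}$ is at most a polynomial in $\ell(\gamma)$ times
$$\chi(g_1^*f_1)\,K_1(g_2g_3)\,\chi\big((g_1g_2)^*f_2\big)\,K_2(g_3).$$
Define bounded operators by $E_j\xi:=\langle\xi,\xi_j\rangle\chi$. The sum of the last expression over all triples with $\ell(g_k)\le t_k$ equals
$$\Big\langle(\sigma_1\otimes\sigma_2)[t_1]\,(E_1\otimes1)\,(\pi_1\otimes\sigma_2)[t_2]\,(1\otimes E_2)\,(\pi_1\otimes\pi_2)[t_3]\,(\xi_1\otimes\xi_2),\ \mathbf 1_{\{f_1\}}\otimes\mathbf 1_{\{f_2\}}\Big\rangle,$$
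which is $O(e^{2s(t_1+t_2+t_3)})$. Summing over integer triples with $t_1+t_2+t_3\le t+O(1)$ shows that the total weight of the elements with $\ell(\gamma)\le t$ is at most a polynomial in $t$ times $e^{2st}$. Since $s>P(q)$ was arbitrary, (4.1) follows. ∎

### 4.4. Analyticity by inducing

We use cutting sequences as in [Se], and we collect each run of equal turns into one letter of an infinite alphabet. The pressure then solves an implicit equation for the induced system. This method is taken from Kesseböhmer and Stratmann [KS], who carry it out for the word length in the modular group. To handle matrix norms we add a projective variable, following Guivarc'h and Le Page [GL].

**Proposition 4.5.** *We have $q+\frac12<P_j(q)\le q+1$ for $q\ge0$. On a neighbourhood of $[0,\infty)$, the function $P_j$ is real-analytic and $P_j''>0$.*

*Proof.* Write $\rho=\rho_j$. The inequality $P_j(q)\le q+1$ follows from Lemma 2.1.

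*Step 1: the coding.* Lift an ideal triangulation of $\Gamma\backslash\mathbb H$ to $\mathbb H$. By an edge we mean a side of a triangle together with a direction of crossing. After crossing $e$ one is in a triangle, which can be left through the left edge $e\mathsf L$ or the right edge $e\mathsf R$. Let $I_e\subset\mathbb P$ be the closed arc beyond $e$. For a turn $S\in\{\mathsf L,\mathsf R\}$, let $\bar S$ be the opposite turn.

Choose representatives $i=(e,S)$ of the finitely many $\Gamma$-orbits of such pairs. We call them *states* and put $J_i:=I_{eS}$. A *letter* is a pair $a=(i,n)$ with $n\ge1$. There are a unique state $i'$ and a unique $\gamma_a\in\Gamma$ with $(eS^n,\bar S)=\gamma_ai'$. We say that $a$ leads from $i$ to $i'$, and we have $\gamma_aJ_{i'}\subset J_i$. A *word* is a path $w=a_1\cdots a_m$ in the resulting graph, and $\gamma_w:=\gamma_{a_1}\cdots\gamma_{a_m}$. We need five properties.

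(a) *We have $\|\gamma_{(i,n)}\|\asymp n$ and $\|\rho(\gamma_{(i,n)})\|\ll n$, and the latter norm is comparable to $n$ for at least one state.* Indeed, the edges $eS^n$ share a cusp and are shifted by a multi-twist at this cusp. For the last assertion take the cusp of $p_j$.

(b) *If $w$ ends at $i'$, then $\|\gamma_wx\|\asymp\|\gamma_w\|$ for $x\in J_{i'}$. Hence $\|\gamma_{ww'}\|\asymp\|\gamma_w\|\|\gamma_{w'}\|$.* Let $w$ begin at $(e,S)$. For any edge $e'$, the arcs $I_{e'\mathsf{LR}}$ and $I_{e'\mathsf{RL}}$ lie in the interior of $I_{e'}$. Apply this to the last turn of $w$ and the opposite turn prescribed by $i'$. It shows that $\gamma_w^{-1}(\mathbb P\setminus I_e)$ has distance at least $c>0$ from $J_{i'}$. Choose $x_0\notin I_e$ at a definite distance from $\gamma_w^+$. Then by (2.3),
$$\|\gamma_wx\|\ge|x\wedge\gamma_w^{-1}x_0|\ge c\|\gamma_w^{-1}x_0\|\gg\|\gamma_w\|.$$

(c) *The map $w\mapsto\gamma_w$ has bounded multiplicity, and $\|\gamma_w\|$ grows at least exponentially in the length of $w$.* A word is determined by $\gamma_w$ and its two end states, since the dual graph of the tessellation is a tree. So only finitely many words have norm below a given bound, and (b) gives exponential growth.

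(d) *For any states $i,i'$, finitely many two-sided translates of $\{\gamma_w: w\text{ leads from }i\text{ to }i'\}$ cover $\Gamma$.* Read off the runs of turns along the chain of triangles from a base triangle to its image under $\gamma$. For all but finitely many $\gamma$ this gives $\gamma=u\gamma_wu'$ with $u,u'$ in a finite set. The end states can be adjusted by adding fixed words, because any two oriented edges of a finite connected trivalent graph are joined by a non-backtracking path.

(e) *There are a finite set of words and $c>0$ such that, for all states $i,i'$ and all $y,y'\in\mathbb P$, one of these words leads from $i$ to $i'$ and satisfies $|\rho(\gamma_w)y\wedge y'|\ge c$.* By (d) and Lemma 2.1, the matrices $\rho(\gamma_w)$ for $w$ from $i$ to $i'$ are Zariski dense in $\mathrm{SL}_2$. Now use the compactness of $\mathbb P\times\mathbb P$.

*Step 2: the implicit equation.* Let
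$$Z_m(s,q):=\sum_{|w|=m}\|\gamma_w\|^{-2s}\|\rho(\gamma_w)\|^{2q}.$$
By (c) and (d), $P_j(q)$ is the abscissa of convergence of $\sum_mZ_m(s,q)$. On functions on $\bigsqcup_iJ_i\times\mathbb P$ define
$$\mathcal T_{s,q}F(z):=\sum_{a}\|\gamma_ax\|^{-2s}\|\rho(\gamma_a)y\|^{2q}F(az),\qquad az:=(\gamma_ax,\rho(\gamma_a)y).$$
Here $z=(x,y)\in J_{i'}\times\mathbb P$, and $a$ runs through the letters ending at $i'$.

Let $q\ge0$. By (a), $Z_1$ is finite for $s>q+\frac12$ and tends to infinity as $s\searrow q+\frac12$. By (b), $\mathcal T^m1\ll Z_m$. Appending a suitable word from (e) to each word of length $m$ gives, for a fixed $k_0$,
$$\sum_{k=1}^{k_0}\mathcal T^{m+k}1\gg Z_m.\tag{4.2}$$
The constants are uniform for bounded $s$ and $q$. Hence the spectral radius $r=r(s,q)$ of $\mathcal T$ on continuous functions satisfies
$$r^m\ll Z_m\ll r^m(1+r)^{k_0}.$$
It follows that $\log r$ is convex in $s$ and tends to infinity as $s\searrow q+\frac12$. By (c), it decreases in $s$ at least at a fixed linear rate. Thus $P_j(q)>q+\frac12$, and $P_j(q)$ is the unique solution $s$ of $r(s,q)=1$. At this value $Z_m\asymp1$.

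*Step 3: quasi-compactness.* Fix $q_0\ge0$ and $s_0:=P_j(q_0)$. Choose a small $\eta>0$ with $s_0>q_0+\eta+\frac12$, and with $\eta<q_0$ if $q_0>0$. We work with $\eta$-Hölder functions and write $[F]$ for the Hölder seminorm.

For $g\in\mathrm{SL}_2(\mathbb R)$, both the projective action of $g$ and the function $\log\|gy\|$ have Lipschitz constant $O(\|g\|^2)$. So the term of $\mathcal T_{s,q}$ belonging to $(i,n)$ has norm $O(n^{-2\operatorname{Re}s+2|\operatorname{Re}q|+2\eta})$. Thus $\mathcal T_{s,q}$ is a holomorphic family of operators near $(s_0,q_0)$.

The projective action of $g$ divides $|y\wedge y'|$ by $\|gy\|\|gy'\|$. If $\|gy\|\le\|gy'\|$, then consequently
$$\big|\,\|gy\|^{2q_0}F(x,gy)-\|gy'\|^{2q_0}F(x,gy')\big|\le\Big(\|gy\|^{2(q_0-\eta)}[F]+C\|g\|^{2(q_0+\eta)}\|F\|_\infty\Big)|y\wedge y'|^\eta .$$
In the variable $x$, the map $\gamma_w$ contracts by $O(\|\gamma_w\|^{-2})$ and $\log\|\gamma_wx\|$ is uniformly Lipschitz, by (b). For $\mathcal T=\mathcal T_{s_0,q_0}$ we obtain
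$$[\mathcal T^mF]\le C\Big(Z_m(s_0+\eta,q_0)+\sup_y\sum_{|w|=m}\|\gamma_w\|^{-2s_0}\|\rho(\gamma_w)y\|^{2(q_0-\eta)}\Big)[F]+C_m\|F\|_\infty ,$$
where $C$ is independent of $m$.

The first term in the bracket tends to zero. For $q_0>0$ the second is at most $Z_m(s_0,q_0-\eta)$. This tends to zero as well, because $P_j$ is strictly increasing on $[0,\infty)$ by Lemma 4.2. For $q_0=0$ we have $s_0=1$. Then the second term tends to zero by (c) and Lemma 4.2, since the exponent supplied by that lemma for $q=-\eta$ is less than $1$.

So for some $m$ the coefficient of $[F]$ is less than $1$. The Hölder unit ball is relatively compact in the supremum norm, and Hennion's theorem [He] therefore shows that $\mathcal T$ has essential spectral radius less than $1$.

*Step 4: the leading eigenvalue.* The powers of $\mathcal T$ are bounded in the supremum norm. Hence there is no spectrum outside the unit disc, and eigenvalues of modulus one are semisimple. The Cesàro means of $\mathcal T^m1$ converge to a fixed function $h$, and $h>0$ by (4.2).

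Let $F$ be a real fixed function. The value of $F/h$ at $z$ is an average, with positive weights, of its values at the points $az$. So the set on which $F/h$ is maximal is closed and invariant under all maps $z\mapsto az$.

By Zariski density and integrality of traces, there is a closed word $w$ such that $\rho(\gamma_w)$ is hyperbolic. By (e), any non-empty closed invariant set contains a point over the initial state of $w$ whose second coordinate is not the repelling direction of $\rho(\gamma_w)$. Iterating $w$ shows that the set contains the attracting fixed point of $w$. This applies to the minimum set as well, so $F/h$ is constant. Thus $1$ is an isolated, algebraically simple eigenvalue.

It continues to a holomorphic eigenvalue $\Lambda(s,q)$ with eigenfunction $h_{s,q}$, and this function is positive for nearby real parameters. For these we have $\mathcal T_{s,q}^m1\asymp\Lambda^m$. By (2.3), $\int_{\mathbb P}\|gy\|^{2q}dy\asymp\|g\|^{2q}$ for $q>-\frac12$. Integration over $y$ therefore gives $Z_m\asymp\Lambda^m$, also if $q$ is slightly negative. By Step 2, $\partial_s\Lambda(s_0,q_0)<0$. Hence $P_j$ is locally the solution of $\Lambda(s,q)=1$, and it is real-analytic by the implicit function theorem.

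*Step 5: the second derivative.* Suppose that $P_j''(q_0)=0$, and let $\alpha:=P_j'(q_0)\ge\lambda_j>0$. Along the line $(s,q)=(s_0+\alpha t,q_0+t)$, the first two derivatives of $\Lambda$ vanish at $t=0$. The weights
$$\omega_a^t(z):=\|\gamma_ax\|^{-2s}\|\rho(\gamma_a)y\|^{2q}\,\frac{h_{s,q}(az)}{\Lambda(s,q)\,h_{s,q}(z)}$$
have sum $1$. Let $\nu$ be a stationary probability measure for the Markov chain with weights $\omega_a^0$. Differentiate $\sum_a\omega_a^t=1$ twice at $t=0$ and integrate against $\nu$. The second derivative of $\log\omega_a^t(z)$ has the form $G(az)-G(z)$ and contributes nothing. We obtain
$$\int\sum_a\omega_a^0\,\big(\partial_t\log\omega_a^t|_{t=0}\big)^2\,d\nu=0 .$$
So on the support of $\nu$, which is invariant, we have
$$\log\|\rho(\gamma_a)y\|-\alpha\log\|\gamma_ax\|=G_1(z)-G_1(az)$$
for a continuous function $G_1$. For a point $(x,y)$ of the support this gives $\|\rho(\gamma_w)y\|\asymp\|\gamma_w\|^\alpha$ for all words ending at its state. But by (d), infinitely many of these $\gamma_w$ lie in one coset of the infinite group $N_j$. This contradicts $\alpha>0$. ∎

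## 5. Multifractal formalism for diffusion rates

We first express the spectra in terms of $\Psi$. By Lemma 4.1 and the minimax theorem,
$$\tau_j(\alpha)=\max\{\Psi(\beta):\beta_j=\alpha\},\qquad\tau(\alpha)=\max\{\Psi(\beta):\beta_1,\beta_2\le\alpha\}\quad\text{if }\alpha\le\lambda.\tag{5.1}$$
We have $P\ge\mathfrak c(N)>\frac12$, and $P_j(q)>q+\frac12$ for $q\geq0$. Hence $\tau_j$ and $\tau$ are at least $\frac12$ on $[0,1]$. In particular, the maxima in (5.1) are attained in $\mathcal A$.

### 5.1. The lower bound

We build a Cantor set in the manner of Bishop and Jones [BJ]. Cancellation is prevented by a finite set of connecting elements, an idea which goes back to [AMS].

**Lemma 5.1.** *Let $\rho_0$ be the inclusion of $\Gamma$ in $\mathrm{SL}_2(\mathbb R)$. There are a finite set $\mathcal F\subset\Gamma$ and $c>0$ such that for any unit vectors $y_j,y_j'$, where $j=0,1,2$, some $u\in\mathcal F$ satisfies $|\rho_j(u)^{-1}y_j\wedge y_j'|\ge c$ for all three $j$.*

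*Proof.* For each $j$, the set of $u$ for which the wedge product vanishes is empty or a coset of the stabilizer of a line. This stabilizer has infinite index. By B. H. Neumann's lemma, finitely many cosets of subgroups of infinite index do not cover a group. So for given vectors some $u$ makes all three products non-zero. Compactness of $\mathbb P^6$, the product of six projective lines, completes the proof. ∎

**Proposition 5.2.** *Let $\alpha\in\mathcal A$. The set of directions $\theta$ such that $(\delta_1(\theta,x),\delta_2(\theta,x))=\alpha$ for every $x$ with an infinite forward orbit has Hausdorff dimension at least $\Psi(\alpha)$.*

*Proof.* Write $\alpha=\sum c_i\alpha^i$ as in Lemma 4.1. For each $i$ and $\epsilon>0$, the definition of $\psi$ provides arbitrarily large $t$ and at least $e^{2t(\psi(\alpha^i)-\epsilon)}$ elements $w$ with $t\le\ell(w)<t+1$ and $\|\vec\ell(w)-t\alpha^i\|<\epsilon t$.

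Repeat these sets in such a way that the $i$-th accounts asymptotically for the proportion $c_i$ of the total length. Continue for a very long time before passing to the sets for the next smaller $\epsilon$. We obtain non-empty finite sets $W_n\subset\Gamma$ and large numbers $t_n\to\infty$ such that $\ell\in[t_n,t_n+1)$ on $W_n$. With $T_n:=t_1+\dots+t_n$, and uniformly in $w_k\in W_k$, they satisfy
$$t_{n+1}=o(T_n),\qquad\sum_{k\le n}\vec\ell(w_k)=T_n(\alpha+o(1)),\qquad\sum_{k\le n}\log\#W_k\ge2T_n(\Psi(\alpha)-o(1)).\tag{5.2}$$
Fix a hyperbolic element $g\in\Gamma$. We insert singletons $\{g^m\}$, with $m\to\infty$, into the sequence $(W_n)$ so sparsely that (5.2) is preserved. Note that $n=o(T_n)$.

Given $(w_n)\in\prod W_n$, put $\gamma_0:=1$ and $\gamma_n:=\gamma_{n-1}u_nw_n$. By Lemma 5.1 and (2.3) we can choose $u_n\in\mathcal F$, as a function of $\gamma_{n-1}$ and $w_n$, such that
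$$\|\gamma_n\|\asymp\|\gamma_{n-1}\|\,\|w_n\|,\qquad\|\gamma_n^*f_j\|\asymp\|\gamma_{n-1}^*f_j\|\,\|\rho_j(w_n)\|\quad(j=1,2).$$
By Lemma 2.3, the $\gamma_n$ are $R$-approximants of a minimal direction $\theta$, for a fixed $R\ge R_0$. By (5.2), $\log\|\gamma_n^*f_j\|/\ell(\gamma_n)\to\alpha_j$. By (2.4), any other approximant differs from some $\gamma_n$ by a right factor of norm $e^{o(T_n)}$. So the same limit holds along all approximants.

If $w_n=g^m$, then $g^{-m}$ contracts the vector $(\gamma_{n-1}u_n)^{-1}\theta$ by the factor $O(\|g^m\|^{-1})$. The direction of this vector thus tends to the attracting direction of $g$, which is minimal. After enlarging $R$, the elements $\gamma_{n-1}u_n$ are approximants too. Proposition 3.1 now gives $\delta_j(\theta,x)=\alpha_j$ for every $x$ with an infinite forward orbit.

Let $\nu$ be the distribution of $\theta$ when the $w_n$ are independent and uniformly distributed. Fix $C$ with $\ell(\gamma_n)\le T_n+Cn$. Let $I$ be a short arc, and let $n$ be maximal with $e^{-2(T_n+Cn)}\ge|I|$.

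If $\theta\in I$, then $\gamma_1,\dots,\gamma_n$ are $(R+2)$-approximants of the midpoint of $I$. Given $\gamma_{k-1}$, the number $\ell(\gamma_k)$ is known up to $O(1)$. Hence there are $O(1)$ possibilities for $\gamma_k$, and therefore for $w_k$. By (5.2), uniformly as $|I|\to0$,
$$\nu(I)\le e^{O(n)}\prod_{k\le n}(\#W_k)^{-1}\le|I|^{\Psi(\alpha)-o(1)}.$$
The mass distribution principle completes the proof. ∎

**Corollary 5.3.** *For $\alpha\in[0,1]$ we have $\dim_H\mathcal L_j(\alpha)\ge\tau_j(\alpha)$ and $\dim_H\mathcal L(\alpha)\ge\tau(\alpha)$, even if the rate is prescribed for every $x$ with an infinite forward orbit.*

*Proof.* The first inequality follows from (5.1) and Proposition 5.2. For the second we need $\beta\in\mathcal A$ with $\max\{\beta_1,\beta_2\}=\alpha$ and $\Psi(\beta)\ge\tau(\alpha)$.

By (5.1), there is $\beta'$ with $\Psi(\beta')=\tau(\alpha)$ whose largest coordinate is at most $\alpha$ if $\alpha\le\lambda$, and at least $\alpha$ if $\alpha>\lambda$. In both cases the segment from $\beta'$ to $(\lambda_1,\lambda_2)$ contains a point $\beta$ with largest coordinate $\alpha$. By concavity and Lemma 4.2, $\Psi(\beta)\ge\Psi(\beta')$. ∎

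### 5.2. The upper bound

Since the periodic directions are countable, we may restrict to minimal directions and use the numbers $\delta_j(\theta)$ of Proposition 3.1.

**Lemma 5.4.** *Let $\alpha\in[0,1]$. Then*
$$\begin{aligned}
\dim_H\{\theta:\delta_j(\theta)\ge\alpha\}&\le P_j(q)-q\alpha&&\text{for }q\ge0,\\
\dim_H\{\theta:\delta_j(\theta)\le\alpha\}&\le P_j(q)-q\alpha&&\text{for }q\le0,\\
\dim_H\{\theta:\delta_1(\theta),\delta_2(\theta)\le\alpha\}&\le P(q_1,q_2)-(q_1+q_2)\alpha&&\text{for }q_1,q_2\le0 .
\end{aligned}$$

*Proof.* In the first two cases put $q_j:=q$ and let the other coordinate be zero. In all cases the series (4.1) converges for $s>P(q_1,q_2)$. For non-negative parameters this is clear from $\|\gamma^*f_j\|\ll\|\rho_j(\gamma)\|$, and for non-positive parameters it is Proposition 4.4.

Let $b<(q_1+q_2)\alpha$. Each $\theta$ in the set under consideration has infinitely many $R_0$-approximants with $\prod_j\|\gamma^*f_j\|^{2q_j}\ge\|\gamma\|^{2b}$. The directions with a given approximant $\gamma$ lie in an arc of $\mathbb P$ of length $O(\|\gamma\|^{-2})$. The sum of the $(s-b)$-th powers of these lengths, over all $\gamma$ satisfying the last inequality, is dominated by (4.1). Since $s-b>0$, the Hausdorff–Cantelli lemma bounds the dimension by $s-b$. ∎

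We have $P_j(q)\ge1+\lambda_jq$. So the infimum defining $\tau_j(\alpha)$ may be restricted to $q\ge0$ if $\alpha\ge\lambda_j$, and to $q\le0$ if $\alpha\le\lambda_j$. Hence $\dim_H\mathcal L_j(\alpha)\le\tau_j(\alpha)$.

The third estimate gives $\dim_H\mathcal L(\alpha)\le\tau(\alpha)$ for $\alpha\le\lambda$. For $\alpha>\lambda$ this bound holds because every minimal direction in $\mathcal L(\alpha)$ lies in $\mathcal L_1(\alpha)\cup\mathcal L_2(\alpha)$. Together with Corollary 5.3, this proves the dimension formulae in Theorems 1.1 and 1.2.

By Lemmas 4.2 and 5.4, the sets $\{|\delta_j-\lambda_j|\ge\epsilon\}$ have dimension less than one. This gives Theorem 1.1 (3), where the value for rectangles is that of [DHL].

### 5.3. Shape and boundary points of the spectra

By (5.1), the function $\tau_j$ is concave and upper semicontinuous on $[0,1]$, and hence continuous. The same holds for $\tau$ on $[0,\lambda]$. By Lemma 4.2, these functions equal $1$ exactly at $\lambda_j$ and at $\lambda$ respectively. A concave function is strictly monotone on either side of a unique maximum. This gives the assertions on continuity and monotonicity.

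By Proposition 4.5, $P_j'$ maps a neighbourhood of $[0,\infty)$ diffeomorphically onto an open interval containing $[\lambda_j,1)$. On this interval
$$\tau_j(P_j'(q))=P_j(q)-qP_j'(q),\qquad\tau_j'(P_j'(q))=-q,\qquad\tau_j''(P_j'(q))=-1/P_j''(q).$$
This proves the last assertion of Theorem 1.2. It remains to compute the boundary values.

*The case $\alpha=0$.* Restricting the defining series to the kernels gives $P\ge\mathfrak c(N)$ and $P_j\ge\mathfrak c(N_j)$. Hence $\tau(0)\ge\mathfrak c(N)$ and $\tau_j(0)\ge\mathfrak c(N_j)$. The reverse inequalities follow from (5.1) and Proposition 4.4 (1). Lemma 2.1 and strict monotonicity give $\frac12<\tau(0)<1$.

*The case $\alpha=1$.* We already know that $\tau_j(1)\ge\frac12$. By Lemma 4.1 and (5.1), it suffices to show that $\psi(\beta)\le\frac12$ whenever $\beta_j=1$. For this we count cusp excursions, as in [ELMV].

Fix a large $M$. Given $\gamma$ with $t\le\ell(\gamma)<t+1$, list the approximants $1=\gamma_0,\dots,\gamma_n=\gamma$ as in the proof of Lemma 3.2. Call a step *long* if it increases $\ell$ by at least $M$, and let $b$ be the total increase during long steps. During the other steps, the geodesic from $o$ to $\gamma o$ projects into a compact set depending only on $M$. On this set $\|d\varphi_j\|\le1-c_M$ for some $c_M>0$. Hence
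$$\ell(\rho_j\gamma)\le t-c_M(t-b)+O(1).$$
If $\ell(\rho_j\gamma)\ge(1-c_M/M)t$, it follows that $t-b\le t/M+O_M(1)$.

We count these elements. There are at most $(t+1)/M$ long steps, so for large $t$ the integer parts of their initial and final times can be chosen in $\exp(O(t\log M/M))$ ways. By Lemma 2.2 and (2.4), there are $O(e^{l})$ possibilities $p^ku$ for a long step of length $l$. There are $O(e^{2l})$ possibilities for the group element given by an intermediate stretch of length $l$. The total number is thus at most
$$\exp\big(b+2(t-b)+O(t\log M/M)\big)\ll_M\exp\big(t+O(t\log M/M)\big).$$
Letting $M\to\infty$ gives $\psi(\beta)\le\frac12$. Hence $\tau_j(1)=\tau(1)=\frac12$, and Theorems 1.1 and 1.2 are proved. ∎

## 6. Joint diffusion rates

We now prove Theorem 1.3. The point is that a long excursion into the horizontal cusp stretches $f_1$ and leaves $f_2$ fixed, whatever it does to the norm of $\rho_2$.

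The non-trivial normal subgroup $N$ contains a hyperbolic element. Its eigendirections are not periodic, so they are neither horizontal nor vertical. Hence a high power $g$ of this element has four non-zero entries.

Let $\mathcal C$ be the union of two narrow cones about the coordinate axes. Then $g^{-1}\mathcal C$ stays away from both axes. For $|k|\ge k_0$, with $k_0$ large, the matrix $(gp_j^k)^{-1}$ therefore maps $\mathcal C$ into itself and stretches its vectors by a factor which is comparable to $|k|$. Define $\gamma_0:=1$ and
$$\gamma_{4m+1}:=\gamma_{4m}\,gp_1^{k_m},\quad\gamma_{4m+2}:=\gamma_{4m+1}\,gp_1^{-k_m},\quad\gamma_{4m+3}:=\gamma_{4m+2}\,gp_2^{l_m},\quad\gamma_{4m+4}:=\gamma_{4m+3}\,gp_2^{-l_m},$$
where $k_m,l_m\ge k_0$. Applying $\gamma_n^{-1}$ to the two basis vectors shows that a factor $gp_j^k$ multiplies the norm by a quantity comparable to $|k|$. By Lemma 2.3, the $\gamma_n$ are approximants of a minimal direction $\theta$.

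Every other approximant of $\theta$ differs from some $\gamma_n$ by a bounded right factor. Indeed, its orbit point lies within bounded distance of one of the segments $\gamma_{n-1}g\,[o,p_j^ko]$. The points of such a segment which are far from its ends lie deep in a horoball, and hence far from $\Gamma o$.

For even $n$ we have $\gamma_n\in N$. By (2.1) and (2.2), $\gamma_n^*f_j=f_j$ for all $n$ and $j$, with the exceptions
$$\|\gamma_{4m+1}^*f_1\|\asymp k_m\qquad\text{and}\qquad\|\gamma_{4m+3}^*f_2\|\asymp l_m .$$
Proposition 3.1 therefore gives, for almost every $x$,
$$\delta_1(\theta,x)=\limsup_{m\to\infty}\frac{\log k_m}{\log k_m+\ell(\gamma_{4m})},\qquad\delta_2(\theta,x)=\limsup_{m\to\infty}\frac{\log l_m}{\log l_m+\ell(\gamma_{4m+2})}.$$
Since $\ell(\gamma_n)\to\infty$, the integers $k_m$ and $l_m$ can be chosen successively so that these quotients converge to any given $\alpha_1,\alpha_2\in[0,1]$. This proves Theorem 1.3. ∎
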